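\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\RR}{\mathscr{R}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[One dyadic system suffices]{Two-weight norm inequalities for potential type operators: one dyadic system suffices}
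\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a measure $\sigma$ on a separable quasi-metric space, we construct a single system of dyadic cubes with the following property. For every potential type operator, every second measure $\omega$ and all $1<p\leq q<\infty$, boundedness from $L^p_\sigma$ to $L^q_\omega$ is equivalent to the two local Sawyer conditions on these cubes. Sequential testing on the same cubes covers $1<q<p<\infty$. This improves a theorem of A. Kairema, which needs a geometrically doubling space and a number of adjacent systems that grows with the doubling constant. Our constants do not depend on any dimension. The dependence of the cubes on $\sigma$ is essential: in $\R^n$, no $n$ systems chosen before the measures are enough.
\end{abstract}

\maketitle

\section{Introduction}

Two-weight inequalities for positive dyadic operators are well understood, and their proofs use little besides the nestedness of the cubes. The geometry of the space enters when one returns from the dyadic model to an integral operator. Two nearby points may lie on different sides of the boundary of a large cube, and then the model misses their interaction.

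The usual remedy is to use so many dyadic systems that every pair of points is treated well by one of them. The number of systems then grows with the dimension, and all of them appear in the testing conditions.

In this paper we keep one system and accept that many pairs are treated badly. We place the cubes so that, whenever a point is cut off from a significant amount of $\sigma$-mass, a cube containing the point holds enough other mass to replace it. A maximal operator transfers the function from the lost mass to its replacement. This turns out to be possible for every measure on every separable quasi-metric space.

\subsection{Set-up: spaces, operators and testing conditions}
Let $(X,\rho)$ be a separable quasi-metric space with triangle constant $A_0$. By \cite{MS}, there are a metric $d$ and constants $0<\beta\leq 1\leq C$, the latter two depending only on $A_0$, such that $C^{-1}\rho^\beta\leq d\leq C\rho^\beta$. Balls $B(x,R)$ are open $d$-balls. A \emph{measure} is a positive Borel measure which is finite on balls; atoms are allowed. We fix a point $x_0\in X$ and a parameter $0<\delta\leq 1/100$.

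\begin{definition}[Potential type operator]
Let $K\colon X\times X\to[0,\infty]$ be a Borel function, and
\[
T(f\,d\sigma)(x)=\int_X K(x,y)f(y)\,d\sigma(y),\qquad
T^*(g\,d\omega)(y)=\int_X K(x,y)g(x)\,d\omega(x).
\]
Following \cite{SW92,Kai}, we call $T$ \emph{of potential type} if to each $k_2>1$ corresponds a $k_1$ with
\begin{equation}\label{eq:kernel}
\begin{split}
K(x,y)&\leq k_1K(x',y)\quad\text{if } d(x',y)\leq k_2d(x,y),\\
K(x,y)&\leq k_1K(x,y')\quad\text{if } d(x,y')\leq k_2d(x,y).
\end{split}
\end{equation}
Writing $\rho$ for $d$ gives the same class. We denote by $\kappa\geq2$ an admissible $k_1$ for $k_2=\delta^{-3}$.
\end{definition}

\begin{definition}[Dyadic system]
A \emph{dyadic system} $\D=\bigcup_{k\in\Z}\D_k$ consists of countable Borel partitions $\D_k$ of $X$ such that $\D_{k+1}$ refines $\D_k$, and every $Q\in\D_k$ has a \emph{centre} $z$ with
\begin{equation}\label{eq:balls}
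B(z,\delta^k/8)\subseteq Q\subseteq B(z,4\delta^k).
\end{equation}
The member of $\D_k$ containing $x$ is denoted by $Q^k(x)$. We regard cubes as sets, so a cube may belong to several generations. It is \emph{$D$-doubling} if, for one such generation $k$ and the corresponding centre $z$,
\[
\sigma\big(B(z,\delta^{k-1}/2)\big)\leq D\sigma(Q).
\]
\end{definition}

In terms of $\rho$, these are cubes in the sense of \cite{Christ,HK}, with parameters determined by $A_0$ and $\delta$.

Let $1<p,q<\infty$. For a bounded Borel set $Q$, the local testing quantities are
\[
\tau(Q):=\sigma(Q)^{-1/p}\|\chi_QT(\chi_Q\,d\sigma)\|_{L^q_\omega},\qquad
\tau^*(Q):=\omega(Q)^{-1/q'}\|\chi_QT^*(\chi_Q\,d\omega)\|_{L^{p'}_\sigma},
\]
where $\infty\cdot0=0$. For $\E\subseteq\D$ and $p\leq q$ we put
\[
[\sigma,\omega]_\E:=\sup_{Q\in\E}\tau(Q),\qquad [\omega,\sigma]^*_\E:=\sup_{Q\in\E}\tau^*(Q).
\]
To include $q<p$ we use the sequential testing of \cite{HHL}. Let $1/r=\max\{1/q-1/p,0\}$. A finite family $\mathscr S$ of cubes is \emph{$\mu$-Carleson} if $\sum_{Q'\in\mathscr S,\,Q'\subseteq Q}\mu(Q')\leq3\mu(Q)$ for all $Q\in\mathscr S$. We define
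\[
[\sigma,\omega]_\E:=\sup_{\substack{\mathscr S\subseteq\E\\ \sigma\text{-Carleson}}}\|\tau\|_{\ell^r(\mathscr S)},\qquad
[\omega,\sigma]^*_\E:=\sup_{\substack{\mathscr S\subseteq\E\\ \omega\text{-Carleson}}}\|\tau^*\|_{\ell^r(\mathscr S)}.
\]
For $p\leq q$ we have $r=\infty$, and the two definitions agree.

\subsection{Earlier results}
The testing theorem for Riesz potentials is due to Sawyer \cite{S88}. It was carried to spaces of homogeneous type in \cite{SW92,SWZ96,VW98}. Sawyer, Wheeden and Zhao showed that one dyadic system is enough if the testing integrals are extended from $Q$ to all of $X$. They also showed that the local quantities $\tau,\tau^*$ on the standard Euclidean lattice do not control the norm \cite[Example 1.9]{SWZ96}. Verbitsky and Wheeden \cite{VW98} obtained local conditions by using all translates of a lattice.

The closest result to ours is that of Kairema \cite[Theorem 1.12]{Kai}. Suppose that every $\rho$-ball is covered by $A_1$ balls of half the radius, and that $1<p\leq q<\infty$. She proved that
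\begin{equation}\label{eq:Kairema}
\|T\|_{L^p_\sigma\to L^q_\omega}\approx\max_{1\leq t\leq L}\big([\sigma,\omega]_{\D^t}+[\omega,\sigma]^*_{\D^t}\big),
\end{equation}
where $\D^1,\dots,\D^L$ are the adjacent systems of \cite{HK}. The bound on $L$ is a power of $A_1$, and the constants depend on $A_1$.

Adjacency can be achieved more cheaply. In $\R^n$ it takes exactly $n+1$ lattices \cite{Mei,Conde}; see \cite{LPTT} for $n+1$ hierarchies of partitions in Assouad--Nagata dimension $n$. In another direction, the tests for Euclidean fractional integrals may be restricted to doubling cubes once a Muckenhoupt condition is added \cite{HLS}; see also \cite{CL}. For operators which are dyadic to begin with, the case $p\leq q$ is treated in \cite{NTV99,LSU} and the case $q<p$ in \cite{Tanaka,HHL}; a recent version for filtered spaces is in \cite{GL}.

\subsection{Aims of the present paper}
We reduce $L$ in \eqref{eq:Kairema} to one, remove the geometric doubling hypothesis, and admit all $1<p,q<\infty$.

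\begin{theorem}\label{thm:main}
For every measure $\sigma$ on a separable quasi-metric space there is a dyadic system $\D$ with the following property. For every measure $\omega$, every potential type operator $T$ and all $1<p,q<\infty$,
\[
\|T\|_{L^p_\sigma\to L^q_\omega}\approx[\sigma,\omega]_\D+[\omega,\sigma]^*_\D .
\]
Moreover, for some $D=D(\kappa,p)\geq2$, the same holds with $\D$ replaced by
\begin{equation}\label{eq:E}
\E=\{Q\in\D\colon Q\text{ is $D$-doubling}\}\cup\{Q^k(x_0)\colon k<0\}.
\end{equation}
The constants of equivalence depend only on $\kappa$, $p$ and $q$.
\end{theorem}

Note that $\D$ is chosen before $\omega$, $T$, $p$ and $q$, and that there is no Muckenhoupt side condition. As far as we know, the theorem is new already for fractional integrals on the line.

The proof rests on a pointwise estimate (Proposition~\ref{prop:pointwise}). It shows that $T$ and one dyadic model have comparable norms from $L^p_\sigma$ to $L^q_\omega$ for all $0<q\leq\infty$, although we make no testing claim for $q\leq1$. The same system characterizes the weak type inequalities (Theorem~\ref{thm:weak}). In Section~\ref{sec:fixed} we recover \eqref{eq:Kairema} from these results. We also show there that systems independent of the measures must number at least $n+1$ in $\R^n$, and that in some separable spaces no finite number will do.

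Cubes adapted to a non-doubling measure, with preference given to doubling balls, go back to David and Mattila \cite{DM}; for their use in sparse domination see \cite{CP,VZ}. We borrow that preference. However, our cubes have to serve every point of $X$, since $\omega$ is unknown, and every kernel. For the second purpose we let the doubling threshold vary with the generation. We also use a modified maximal function as in Nazarov, Treil and Volberg \cite{NTV98}. The purely dyadic arguments in Sections \ref{sec:weak} and \ref{sec:strong} are adaptations of known ones, as indicated there.

\section{The adapted system and geometric lemmas}

We write $B_k(x):=B(x,\delta^k)$. The first lemma produces cubes whose centres lie in prescribed sets whenever possible. A cube may have infinitely many children, so some care is needed to cover every point.

\begin{lemma}\label{lem:cubes}
Let $H_k\subseteq X$, $k\in\Z$, be arbitrary sets. There is a dyadic system in which every $Q\in\D_k$ that meets $H_k$ has its centre in $H_k$.
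\end{lemma}

\begin{proof}
Fix $k$ and put $\ell=\delta^k$. Let $Z_k'$ be a maximal subset of $H_k$ with mutual distances at least $\ell$. Let $Z_k''$ be such a subset of $\{x\colon d(x,H_k)\geq\ell\}$, where $d(x,\emptyset)=\infty$. Then $Z_k=Z_k'\cup Z_k''$ has mutual distances at least $\ell$. It is therefore countable, and we enumerate it. Every $x$ is at distance less than $2\ell$ from a point of $Z_k$, which can be taken in $Z_k'$ if $d(x,H_k)<\ell$.

Define $\pi_k\colon X\to Z_k$ by the first of the following rules that applies.
\begin{enumerate}
\item If $d(w,z)<\ell/4$ for a (necessarily unique) $z\in Z_k$, then $\pi_k(w)=z$.
\item If $d(w,H_k)<\ell/4$, then $\pi_k(w)$ is the first $z\in Z_k'$ with $d(w,z)<3\ell$.
\item Otherwise $\pi_k(w)$ is the first $z\in Z_k$ with $d(w,z)<3\ell$.
\end{enumerate}
Whichever of (1) and (2) is used, we have
\begin{equation}\label{eq:priority}
d(w,H_k)<\ell/4\quad\Longrightarrow\quad\pi_k(w)\in H_k.
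\end{equation}
Moreover, $\pi_k$ takes finitely many values on each ball $B(x,\ell/4)$. Indeed, rule (1) gives at most one value, since $B(x,\ell/2)$ contains at most one point of $Z_k$. If rule (2) is used in the ball, then $d(x,H_k)<\ell$, and some $z\in Z_k'$ has $d(x,z)<2\ell$. This $z$ is a candidate for every $w$ in the ball, so the values given by (2) come no later than $z$ in the enumeration. The same argument applies to rule (3).

For $x\in X$ let $W_m(x)=Z_m\cap B(x,4\delta^m)\neq\emptyset$. Since $4\delta<1/4$, the set $\pi_{m-1}W_m(x)$ is finite and contained in $W_{m-1}(x)$. For fixed $k$, the sets
\[
\pi_k\pi_{k+1}\cdots\pi_{m-1}W_m(x),\qquad m>k,
\]
are thus finite, non-empty and decreasing in $m$. They are eventually equal to a non-empty set $V_k(x)\subseteq W_k(x)$, and $\pi_kV_{k+1}(x)=V_k(x)$. For $z\in Z_k$, the set $\{x\colon z\in V_k(x)\}$ is a countable intersection of open sets.

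Let $z_0(x)$ be the first point of $V_0(x)$. For $k\geq0$ let $z_{k+1}(x)$ be the first point of $V_{k+1}(x)$ that $\pi_k$ sends to $z_k(x)$. For $k<0$ let $z_k(x)=\pi_k(z_{k+1}(x))$. These are Borel maps, and for all $k$,
\[
z_k(x)=\pi_k(z_{k+1}(x)),\qquad d(x,z_k(x))<4\delta^k .
\]
The sets $\{x\colon z_k(x)=z\}$, $z\in Z_k$, hence form nested partitions and satisfy the second inclusion in \eqref{eq:balls}. As $d(x,z_{k+1}(x))<\delta^k/8$, rule (1) gives the first inclusion, and \eqref{eq:priority} gives $z_k(x)\in H_k$ for $x\in H_k$.
\end{proof}

\subsection{The system adapted to $\sigma$}
For an even integer $k\neq0$, let $P(k)$ be the largest power of two that divides $k$, and set
\[
H_k:=\big\{x\colon\sigma(B_{k-1}(x))\leq2^{P(k)^2}\sigma(B_{k+1}(x))\big\}.
\]
For the other $k$ set $H_k:=\{x_0\}$. From now on $\D$ is the system given by Lemma~\ref{lem:cubes} for these sets. For odd $k$, the cube $Q^k(x_0)$ is centred at $x_0$. The point of the definition is that the threshold $2^{P^2}$ recurs every $2P$ generations, and $2^{P^2}$ outgrows every exponential in $P$.

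We call $k$ a \emph{gap} for $x$ if $B_{k+1}(x)=B_{k-1}(x)$.

\begin{lemma}\label{lem:doubling}
If $k\neq0$ is even and $x\in H_k$, then $Q^k(x)$ is $2^{P(k)^2}$-doubling. If $k$ is a gap for $x$, then $Q^k(x)$ is $1$-doubling. In both cases the defining inequality holds in generation $k$.
\end{lemma}

\begin{proof}
Let $z$ be the centre of $Q=Q^k(x)$. In the first case $z\in H_k$ and $B_{k+1}(z)\subseteq Q$, which gives the claim. In the second case $z\in B_{k-1}(x)=B_{k+1}(x)$, so that
\[
B(z,\delta^{k-1}/2)\subseteq B_{k-1}(x)=B_{k+1}(x)\subseteq B(z,2\delta^{k+1})\subseteq Q.\qedhere
\]
\end{proof}

\subsection{A majorant}
Let
\[
Mf(y):=\sup_{B\ni y,\ \sigma(5B)>0}\frac1{\sigma(5B)}\int_B|f|\,d\sigma,
\]
where $B$ runs over balls. This function is lower semicontinuous. The operator $M$ is bounded on $L^\infty_\sigma$. It is also of weak type $(1,1)$ with constant one, by the $5r$-covering lemma applied to balls of bounded radius and a passage to the limit.

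Given $1<p<\infty$, put $u=(1+p)/2$. For a Borel function $0\leq f\in L^p_\sigma$ define
\begin{equation}\label{eq:majorant}
\tilde f:=f+M(f^u)^{1/u}+\|f\|_{L^p_\sigma}\sum_{k<0}2^k\sigma(Q^k(x_0))^{-1/p}\chi_{Q^k(x_0)},
\end{equation}
omitting cubes of measure zero. The middle term is sublinear in $f$, of weak type $(u,u)$ and bounded on $L^\infty_\sigma$. By Marcinkiewicz interpolation and the triangle inequality,
\begin{equation}\label{eq:majorantnorm}
\|\tilde f\|_{L^p_\sigma}\leq C_p\|f\|_{L^p_\sigma},\qquad
\|\tilde f\|_{L^{p,1}_\sigma}\leq C_p\|f\|_{L^{p,1}_\sigma}.
\end{equation}

We now fix the constant $D=D(\kappa,p)$ of Theorem~\ref{thm:main}. Put $\Lambda=(2\kappa^2)^{u'}$, and let $P\geq2$ be the least power of two with
\begin{equation}\label{eq:D}
2\Lambda^{2P+1}\leq2^{P^2}=:D.
\end{equation}

The next lemma is the heart of the paper. It replaces a ball by a cube containing its centre. The cube need not contain the ball, and it may be much larger, but in that case we gain a correspondingly small factor.

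\begin{lemma}\label{lem:key}
Let $0\leq f\in L^p_\sigma$, $x\in X$ and $j\in\Z$. There is $k\leq j$ such that $Q^k(x)$ belongs to the family \eqref{eq:E}, no integer in $(k,j]$ is a gap for $x$, and
\begin{equation}\label{eq:key}
\int_{B_j(x)}f\,d\sigma\leq D^2\kappa^{2(k-j)}\int_{Q^k(x)}\tilde f\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Write $m_i=\sigma(B_i(x))$. Let $i_0$ be the largest gap for $x$ with $i_0\leq j$, or $i_0=-\infty$ if there is none. We consider the numbers $\Lambda^im_i$ for the integers $i_0\leq i\leq j$.

\textbf{Case 1:} these numbers are bounded. Choose $h$ in this range such that
\begin{equation}\label{eq:h}
m_i\leq2\Lambda^{h-i}m_h\qquad\text{for } i_0\leq i\leq j.
\end{equation}
Let $k'$ be the integer with $h-2P\leq k'\leq h-1$ and $k'\equiv P \pmod{2P}$; then $P(k')=P$. Put $k=\max\{k',i_0\}$ and $Q=Q^k(x)$. Thus $h-2P\leq k\leq h$, and there is no gap in $(k,j]$.

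If $k=i_0$, then $k$ is a gap. Otherwise $k=k'$ and $k-1\geq i_0$, and \eqref{eq:h} and \eqref{eq:D} give
\[
m_{k-1}\leq2\Lambda^{2P+1}m_h\leq Dm_{k+1},
\]
so $x\in H_k$. Either way, $Q$ is $D$-doubling by Lemma~\ref{lem:doubling}.

Let $z$ be the centre of $Q$ and $B=B(z,10\delta^k)$. Then $B\supseteq Q\cup B_k(x)$ and $\sigma(5B)\leq D\sigma(Q)$. Consequently
\[
\int_Bf^u\,d\sigma\leq D\sigma(Q)\inf_Q\tilde f^{\,u},
\qquad
m_j\leq2\Lambda^{2P}\Lambda^{k-j}m_h\leq D^2\Lambda^{k-j}\sigma(Q).
\]
By H\"older's inequality,
\[
\int_{B_j(x)}f\,d\sigma\leq m_j^{1/u'}\Big(\int_Bf^u\,d\sigma\Big)^{1/u}
\leq D^2\Lambda^{(k-j)/u'}\sigma(Q)\inf_Q\tilde f .
\]
Since $\Lambda^{1/u'}\geq\kappa^2$, this implies \eqref{eq:key}.

\textbf{Case 2:} the numbers are unbounded. Then $i_0=-\infty$. Let $i<\min\{0,j\}$ satisfy $d(x,x_0)<\delta^i$, and let $k$ be the odd one of $i-1$ and $i-2$. The cube $Q=Q^k(x_0)$ is centred at $x_0$, so it contains $B_i(x)$ and equals $Q^k(x)$. Using the last term of \eqref{eq:majorant} and $\Lambda^{1/p'}\geq2\kappa^2$, we get
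\[
\kappa^{2k}\int_Q\tilde f\,d\sigma\geq\|f\|_{L^p_\sigma}(2\kappa^2)^{i-2}m_i^{1/p'}
\geq(2\kappa^2)^{-2}\|f\|_{L^p_\sigma}(\Lambda^im_i)^{1/p'}.
\]
If $\|f\|_{L^p_\sigma}=0$, then \eqref{eq:key} is trivial. Otherwise the last expression is unbounded as $i\to-\infty$, while the left side of \eqref{eq:key} is finite. So \eqref{eq:key} holds for a suitable $i$.
\end{proof}

\section{The dyadic model of $T$}

A cube $R$ is a \emph{child} of $Q$ if $R\subsetneq Q$ and, for some $k$, we have $Q\in\D_k$ and $R\in\D_{k+1}$. Then $Q$ is the smallest cube properly containing $R$, and we write $Q=\hat R$. A cube with more than one point is the disjoint union of its children. For a child $R$ we set
\[
\varphi(R):=\inf\{K(x,y)\colon x\in R,\ y\in\hat R\}.
\]
Clearly $\varphi(R)\geq\varphi(R')$ if $R\subseteq R'$. The asymmetry is deliberate: when there are empty annuli, \eqref{eq:kernel} does not force $K(x,y)$ and $K(y,x)$ to be comparable.

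\begin{definition}[Dyadic model operator]
For $\E\subseteq\D$, let $T^\E$ be the integral operator with kernel $K^\E$, where $K^\E(x,x):=K(x,x)$ and
\[
K^\E(x,y):=\sup\{\varphi(R)\colon \hat R\in\E,\ x\in R,\ y\in\hat R\},\qquad x\neq y.
\]
An empty supremum is zero.
\end{definition}

\begin{proposition}\label{prop:pointwise}
Let $1<p<\infty$, let $\E$ be the family \eqref{eq:E}, and let $0\leq f\in L^p_\sigma$. At every point of $X$,
\[
T^\E(f\,d\sigma)\leq T^\D(f\,d\sigma)\leq T(f\,d\sigma)\leq5\kappa^3D^2\,T^\E(\tilde f\,d\sigma).
\]
In particular, by \eqref{eq:majorantnorm}, the three operators have comparable norms from $L^p_\sigma$ to $L^q_\omega$ for all $\omega$ and $0<q\leq\infty$, and likewise to $L^{q,\infty}_\omega$.
\end{proposition}

The proof needs the following consequences of \eqref{eq:kernel}.

\begin{lemma}[Kernel estimates]\label{lem:kernel}
\leavevmode
\begin{enumerate}
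\item[(i)] If $x,y\in Q\in\E$, then $\inf_{y'\in Q}K(x,y')\leq\kappa^2K^\E(x,y)$.
\item[(ii)] If $R$ is a child, $x\in\hat R$ and $y\in\hat R\setminus R$, then $\varphi(R)\leq\kappa K(x,y)$.
\item[(iii)] Suppose that $k\leq j$, that no integer in $(k,j]$ is a gap for $x$, and that $d(x,y_*)\geq\delta^{j+1}$. Then $K(x,y_*)\leq\kappa^{j-k+1}K(x,y)$ for all $y\in B_{k-1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q\in\D_k$ has children in $\D_{k+1}$. Distances within $Q$ are at most $8\delta^k$, and the centre of a child is at distance at least $\delta^{k+1}/8$ from every point outside that child. The ratio of these numbers is $64/\delta\leq\delta^{-3}$.

(i) We may assume $x\neq y$. Let $R$ be the child of $Q$ containing $x$, and $z$ the centre of another child. For $x'\in R$ and $y'\in Q$ we get $K(x,z)\leq\kappa K(x',z)\leq\kappa^2K(x',y')$. Thus $K(x,z)\leq\kappa^2\varphi(R)\leq\kappa^2K^\E(x,y)$.

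(ii) If $z$ is the centre of $R$, then $\varphi(R)\leq K(z,y)\leq\kappa K(x,y)$.

(iii) For $k<i\leq j$ pick $y_i$ with $\delta^{i+1}\leq d(x,y_i)<\delta^{i-1}$. Along the sequence $y_*,y_j,y_{j-1},\dots,y_{k+1},y$, the distance to $x$ grows by a factor of at most $\delta^{-3}$ at each of the $j-k+1$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
The first two inequalities hold because $K^\E\leq K^\D\leq K$. For the third, fix $x\in X$ and $n\geq1$, and put
\[
E_\nu:=\{y\colon0<d(x,y)<n,\ K(x,y)>2^\nu\},\qquad\nu\in\Z .
\]
Then $K(x,\cdot)\leq\sum_\nu2^\nu\chi_{E_\nu}$ on $B(x,n)\setminus\{x\}$. We only keep those $\nu$ for which $E_\nu\neq\emptyset$.

Let $j$ be the largest integer with $E_\nu\subseteq B_j(x)$. Then some $y_*\in E_\nu$ has $d(x,y_*)\geq\delta^{j+1}$. Take $k$ from Lemma~\ref{lem:key}, and write $Q_\nu=Q^k(x)\in\E$ and $\theta_\nu=\kappa^{k-j}\leq1$. By \eqref{eq:key},
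\[
\int_{B(x,n)\setminus\{x\}}K(x,y)f(y)\,d\sigma(y)
\leq D^2\int_X\Big(\sum_\nu2^\nu\theta_\nu^2\chi_{Q_\nu}(y)\Big)\tilde f(y)\,d\sigma(y).
\]
Fix $y$ and put $b=\kappa^3K^\E(x,y)$. If $y\in Q_\nu$, then parts (iii) and (i) of Lemma~\ref{lem:kernel} give
\[
2^\nu<K(x,y_*)\leq\kappa\theta_\nu^{-1}\inf_{y'\in Q_\nu}K(x,y')\leq\theta_\nu^{-1}b .
\]
Hence $\theta_\nu\leq\min\{1,2^{-\nu}b\}$ for these $\nu$, and
\[
\sum_\nu2^\nu\theta_\nu^2\chi_{Q_\nu}(y)\leq\sum_{\nu\in\Z}\min\{2^\nu,2^{-\nu}b^2\}\leq4b.
\]
Letting $n\to\infty$, we bound the integral over $X\setminus\{x\}$ by $4\kappa^3D^2T^\E(\tilde f\,d\sigma)(x)$. The remaining term $K(x,x)f(x)\sigma(\{x\})$ is at most $T^\E(\tilde f\,d\sigma)(x)$, since $f\leq\tilde f$.
\end{proof}

\begin{remark}\label{rem:chain}
The cubes $Q^k(x_0)$ in \eqref{eq:E} are needed only in Case 2 of Lemma~\ref{lem:key}. If that case never arises in the proof above, for instance if $\sigma$ is finite, then $\E$ may be taken to consist of the $D$-doubling cubes alone. The estimates for $T^\E$ that follow are valid for every $\E\subseteq\D$ containing the $2$-doubling cubes.
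\end{remark}

We end this section by splitting $T^\E$ into a diagonal part and a limit of finite sums.

\begin{lemma}\label{lem:diagonal}
Let $1<p,q<\infty$. The norm of the operator $f\mapsto K(x,x)\sigma(\{x\})f(x)$ from $L^p_\sigma$ to $L^q_\omega$ is at most $\min\{[\sigma,\omega]_\E,[\omega,\sigma]^*_\E\}$.
\end{lemma}

\begin{proof}
The measure $\sigma$ has countably many atoms, and only those which are also atoms of $\omega$ contribute. By H\"older's inequality the norm is at most the $\ell^r$ norm, over these joint atoms, of
\[
c_x=K(x,x)\sigma(\{x\})^{1/p'}\omega(\{x\})^{1/q}.
\]
Take finitely many joint atoms $x$. As $k\to\infty$, the measures of $B_{k-1}(x)$ decrease to those of $\{x\}$. So for large $k$ the cubes $Q^k(x)$ are disjoint and $2$-doubling, and they form a subfamily of $\E$ which is Carleson for both measures. Finally, both $\tau(Q^k(x))$ and $\tau^*(Q^k(x))$ have lower limit at least $c_x$.
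\end{proof}

\subsection{Finite models}\label{sec:finite}
Let $\RR$ be a finite family of children $R$ with $\hat R\in\E$, and let $\varphi_n=\min\{\varphi,n\}$. For $R\in\RR$ put $\lambda_R=\varphi_n(R)-\varphi_n(R')\geq0$, where $R'$ is the smallest member of $\RR$ properly containing $R$; if there is none, put $\lambda_R=\varphi_n(R)$. By telescoping,
\begin{equation}\label{eq:telescope}
\sum_{R\in\RR}\lambda_R\chi_R(x)\chi_{\hat R}(y)=\max_{R\in\RR}\varphi_n(R)\chi_R(x)\chi_{\hat R}(y)\leq K(x,y)
\end{equation}
for all $x,y$. Off the diagonal, these kernels increase to $K^\E$ as $\RR$ and $n$ increase. By Lemma~\ref{lem:diagonal} and monotone convergence, strong and weak type bounds for $T^\E$ and its adjoint reduce to uniform bounds for
\[
Sf:=\sum_{R\in\RR}\lambda_R\chi_R\int_{\hat R}f\,d\sigma,\qquad
S^*g:=\sum_{R\in\RR}\lambda_R\chi_{\hat R}\int_Rg\,d\omega,\qquad f,g\geq0.
\]

\section{Maximum principle and weak type norm inequalities}\label{sec:weak}

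The following is the one-system form of \cite[Theorem 5.2]{Kai}.

\begin{theorem}\label{thm:weak}
Let $1<p\leq q<\infty$, let $\D$ be the system adapted to $\sigma$, and let $\E$ be as in \eqref{eq:E}. Then, with constants depending only on $\kappa$, $p$ and $q$,
\[
\|T\|_{L^p_\sigma\to L^{q,\infty}_\omega}\approx[\omega,\sigma]^*_\D,\qquad
\|T^*\|_{L^{q'}_\omega\to L^{p',\infty}_\sigma}\approx[\sigma,\omega]_\E .
\]
\end{theorem}

For the finite models we use the good-$\lambda$ method, as in \cite{LSU}.

\begin{lemma}[Maximum principle]\label{lem:maximum}
Let $t>0$.
\begin{enumerate}
\item[(i)] The set $\{Sf>t\}$ is a disjoint union of cubes $R\in\RR$, on each of which
\[
Sf\leq t+T(\chi_Rf\,d\sigma)+\kappa\inf_{\hat R}T(\chi_{\hat R}f\,d\sigma).
\]
\item[(ii)] The set $\{S^*g>t\}$ is a disjoint union of finitely many cubes $Q\in\E$, on each of which $S^*g\leq t+T^*(\chi_Qg\,d\omega)$.
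\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the maximal $R\in\RR$ with $\sum_{R'\supseteq R}\lambda_{R'}\int_{\hat R'}f\,d\sigma>t$. Their union is $\{Sf>t\}$. On such an $R$, the terms of $Sf$ with $R'\supsetneq R$ add up to at most $t$. The terms with $R'\subsetneq R$ have $\hat R'\subseteq R$. Together with $\lambda_R\int_Rf\,d\sigma$ they add up to at most $T(\chi_Rf\,d\sigma)$, by \eqref{eq:telescope}. What is left is $\lambda_R\int_{\hat R\setminus R}f\,d\sigma$, to which Lemma~\ref{lem:kernel}(ii) applies.

(ii) Among the parents of members of $\RR$, take the maximal $Q$ with $\sum_{\hat R\supseteq Q}\lambda_R\int_Rg\,d\omega>t$. On $Q$, the terms with $\hat R\supsetneq Q$ contribute at most $t$, and those with $\hat R\subseteq Q$ at most $T^*(\chi_Qg\,d\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Since $\int_E|h|\,d\omega\leq q'\omega(E)^{1/q'}\|h\|_{L^{q,\infty}_\omega}$, duality gives the first of the estimates
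\begin{equation}\label{eq:allsets}
\tau^*(E)\leq q'\|T\|_{L^p_\sigma\to L^{q,\infty}_\omega},\qquad
\tau(E)\leq p\|T^*\|_{L^{q'}_\omega\to L^{p',\infty}_\sigma}
\end{equation}
for all bounded Borel sets $E$. The second is symmetric. This proves the lower bounds.

Let $0\leq f\in L^p_\sigma$, $t>0$ and $\varepsilon=3^{-q}\kappa^{-1}$. Among the cubes $R$ and $\hat R$, $R\in\RR$, call $Q$ \emph{heavy} if
\[
\int_QT(\chi_Qf\,d\sigma)\,d\omega>\varepsilon t\,\omega(Q).
\]
By duality and H\"older's inequality, a heavy cube satisfies $\varepsilon t\,\omega(Q)^{1/q}\leq[\omega,\sigma]^*_\D\|\chi_Qf\|_{L^p_\sigma}$. We sum over the maximal heavy cubes and use $p\leq q$. This shows that the union $U$ of the heavy cubes has $\omega(U)\leq\big([\omega,\sigma]^*_\D\|f\|_{L^p_\sigma}/(\varepsilon t)\big)^q$.

Let $R$ be a cube from Lemma~\ref{lem:maximum}(i) with $\omega(R)>0$ and $R\not\subseteq U$. As $\hat R$ is not heavy, the last term in that lemma is at most $\kappa\varepsilon t\leq t$. As $R$ is not heavy, Chebyshev's inequality then gives $\omega(R\cap\{Sf>3t\})\leq\varepsilon\omega(R)$. Therefore
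\[
\omega(\{Sf>3t\})\leq\varepsilon\,\omega(\{Sf>t\})+\omega(U).
\]
Multiply by $(3t)^q$ and take the supremum over $t$. The first term on the right can be absorbed, since $3^q\varepsilon\leq1/2$ and $Sf$ is bounded with bounded support. Thus $\|Sf\|_{L^{q,\infty}_\omega}\lesssim[\omega,\sigma]^*_\D\|f\|_{L^p_\sigma}$. The first assertion follows from \ref{sec:finite} and Proposition~\ref{prop:pointwise}.

The same argument with Lemma~\ref{lem:maximum}(ii) and the exponents $q'\leq p'$ involves only cubes of $\E$. It bounds the adjoint of $T^\E$ from $L^{q'}_\omega$ to $L^{p',\infty}_\sigma$ by $C[\sigma,\omega]_\E$. By duality, $T^\E$ has such a bound from $L^{p,1}_\sigma$ to $L^q_\omega$. So does $T$, by Proposition~\ref{prop:pointwise} and \eqref{eq:majorantnorm}. Dualizing once more gives the second assertion.
\end{proof}

\section{Strong type norm inequality}\label{sec:strong}

We now prove Theorem~\ref{thm:main}. As $\E\subseteq\D$, it is enough to show necessity for $\D$ and sufficiency for $\E$. We adapt the parallel stopping argument of \cite{Hyt,Tanaka,HHL} to the pairs $(R,\hat R)$.

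Write $\langle h\rangle^\mu_Q$ for the $\mu$-average of $h\geq0$ on $Q$. If $\mathscr S$ is $\mu$-Carleson and $1<s<\infty$, the Carleson embedding theorem says that
\begin{equation}\label{eq:carleson}
\sum_{Q\in\mathscr S}(\langle h\rangle^\mu_Q)^s\mu(Q)\leq3(s')^s\|h\|_{L^s_\mu}^s .
\end{equation}
Indeed, the measures of the cubes with $\langle h\rangle^\mu_Q>t$ add up to at most three times the measure of their union, so \eqref{eq:carleson} follows from Doob's inequality.

\subsection{Necessity}
Let $\mathscr S\subseteq\D$ be $\sigma$-Carleson; we may discard its null cubes. Given $b_Q\geq0$, let $f=\sum_{Q\in\mathscr S}b_Q\sigma(Q)^{-1/p}\chi_Q$. By duality and \eqref{eq:carleson} with $s=p'$, we have $\|f\|_{L^p_\sigma}\leq3p\|b\|_{\ell^p}$. As $T$ is positive and $q\geq1$,
\[
\Big(\sum_{Q\in\mathscr S}(b_Q\tau(Q))^q\Big)^{1/q}\leq\|T(f\,d\sigma)\|_{L^q_\omega}\leq3p\|T\|_{L^p_\sigma\to L^q_\omega}\|b\|_{\ell^p}.
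\]
Taking the supremum over $b$ gives $\|\tau\|_{\ell^r(\mathscr S)}\leq3p\|T\|_{L^p_\sigma\to L^q_\omega}$. The same argument for $T^*$ bounds $[\omega,\sigma]^*_\D$.

\subsection{Sufficiency: principal cubes}
By Proposition~\ref{prop:pointwise} and \ref{sec:finite}, it suffices to prove
\begin{equation}\label{eq:form}
\sum_{R\in\RR}\lambda_R\int_{\hat R}f\,d\sigma\int_Rg\,d\omega
\lesssim\big([\sigma,\omega]_\E+[\omega,\sigma]^*_\E\big)\|f\|_{L^p_\sigma}\|g\|_{L^{q'}_\omega}
\end{equation}
for $f,g\geq0$. We drop the terms with $\sigma(\hat R)\omega(R)=0$.

Select $\F\subseteq\{\hat R\colon R\in\RR\}\subseteq\E$ as follows. First take the maximal cubes of this family. Whenever $F$ has been taken, also take the maximal members $F'\subseteq F$ with $\langle f\rangle^\sigma_{F'}>2\langle f\rangle^\sigma_F$. These $F'$ have total measure at most $\sigma(F)/2$. Select $\G\subseteq\RR$ in the same way, using $g$ and $\omega$. For every cube $Q$,
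\begin{equation}\label{eq:packing}
\sum_{F\in\F,\,F\subseteq Q}\sigma(F)\leq2\sigma(Q),\qquad\sum_{G\in\G,\,G\subseteq Q}\omega(G)\leq2\omega(Q).
\end{equation}
Let $\Pi_\F Q$ and $\Pi_\G Q$ be the smallest members of $\F$ and $\G$ containing $Q$, when they exist.

To each $R$ we attach $F=\Pi_\F\hat R$ and $G=\Pi_\G R$. The corresponding term of \eqref{eq:form} is at most four times
\begin{equation}\label{eq:term}
\lambda_R\,\sigma(\hat R)\,\omega(R)\,\langle f\rangle^\sigma_F\langle g\rangle^\omega_G .
\end{equation}
Both $F$ and $G$ contain $R$, so either $G\subsetneq F$ or $F\subseteq G$. Let $\Sigma_1$ and $\Sigma_2$ be the sums of \eqref{eq:term} over these two cases, in this order.

\begin{lemma}[Bound for $\Sigma_1$]
$\Sigma_1\lesssim[\sigma,\omega]_\E\|f\|_{L^p_\sigma}\|g\|_{L^{q'}_\omega}$.
\end{lemma}

\begin{proof}
In this case $\hat R\subseteq\hat G\subseteq F$, and so $F=\Pi_\F\hat G$. For $F\in\F$ put
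\[
g_F:=\max\{\langle g\rangle^\omega_G\chi_G\colon G\in\G,\ \Pi_\F\hat G=F\},
\]
an empty maximum being zero. By \eqref{eq:telescope}, $\sum_{\hat R\subseteq F}\lambda_R\sigma(\hat R)\chi_R\leq\chi_FT(\chi_F\,d\sigma)$. Hence
\[
\Sigma_1\leq\sum_{F\in\F}\langle f\rangle^\sigma_F\int_Fg_F\,T(\chi_F\,d\sigma)\,d\omega
\leq\sum_{F\in\F}\tau(F)\cdot\langle f\rangle^\sigma_F\sigma(F)^{1/p}\cdot\|g_F\|_{L^{q'}_\omega}.
\]
Since $1/r+1/p+1/q'\geq1$, and each $G$ occurs in only one $g_F$, H\"older's inequality gives
\[
\Sigma_1\leq\|\tau\|_{\ell^r(\F)}\Big(\sum_{F\in\F}(\langle f\rangle^\sigma_F)^p\sigma(F)\Big)^{1/p}
\Big(\sum_{G\in\G}(\langle g\rangle^\omega_G)^{q'}\omega(G)\Big)^{1/q'}.
\]
Now use \eqref{eq:packing} and \eqref{eq:carleson}.
\end{proof}

\begin{lemma}[Bound for $\Sigma_2$]
$\Sigma_2\lesssim[\omega,\sigma]^*_\E\|f\|_{L^p_\sigma}\|g\|_{L^{q'}_\omega}$.
\end{lemma}

\begin{proof}
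Now $R\subseteq F\subseteq G$, and so $G=\Pi_\G F$. The cube $G$ need not belong to $\E$, so we test on smaller cubes. For each $G\in\G$, take the maximal cubes among those $F\in\F$ with $\Pi_\G F=G$; they are disjoint subsets of $G$. Let $\HH\subseteq\E$ consist of all the cubes so obtained.

Suppose that $H'\subsetneq H$ both belong to $\HH$. Then $\Pi_\G H'\neq\Pi_\G H$ by maximality, and hence $\Pi_\G H'\subseteq H$. By \eqref{eq:packing},
\[
\sum_{H'\in\HH,\,H'\subsetneq H}\omega(H')\leq\sum_{G\in\G,\,G\subseteq H}\omega(G)\leq2\omega(H).
\]
Thus $\HH$ is $\omega$-Carleson. For $H\in\HH$ put
\[
f_H:=\max\{\langle f\rangle^\sigma_F\chi_F\colon F\in\F,\ F\subseteq H,\ \Pi_\G F=\Pi_\G H\}.
\]
Each $F$ occurs in at most one $f_H$, and in exactly one if it appears in $\Sigma_2$. By \eqref{eq:telescope} and H\"older's inequality, as before,
\begin{align*}
\Sigma_2&\leq\sum_{H\in\HH}\langle g\rangle^\omega_{\Pi_\G H}\int_Hf_H\,T^*(\chi_H\,d\omega)\,d\sigma
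\leq\sum_{H\in\HH}\tau^*(H)\cdot\|f_H\|_{L^p_\sigma}\cdot\langle g\rangle^\omega_{\Pi_\G H}\,\omega(H)^{1/q'}\\
&\leq\|\tau^*\|_{\ell^r(\HH)}\Big(\sum_{F\in\F}(\langle f\rangle^\sigma_F)^p\sigma(F)\Big)^{1/p}
\Big(\sum_{G\in\G}(\langle g\rangle^\omega_G)^{q'}\omega(G)\Big)^{1/q'}.
\end{align*}
We conclude by \eqref{eq:carleson}.
\end{proof}

The two lemmas give \eqref{eq:form}, and Theorem~\ref{thm:main} is proved.

\section{Systems which do not depend on the measures}\label{sec:fixed}

We first check that our results contain \eqref{eq:Kairema}. The union of the adjacent systems used there satisfies the hypothesis of the next statement.

\begin{corollary}
Let $1<p\leq q<\infty$ and $\Gamma\geq1$. Let $\mathscr C$ be a family of bounded Borel sets such that for each ball $B$ some $E\in\mathscr C$ has $B\subseteq E\subseteq\Gamma B$. Then
\[
\|T\|_{L^p_\sigma\to L^q_\omega}\approx\sup_{E\in\mathscr C}\tau(E)+\sup_{E\in\mathscr C}\tau^*(E),
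\]
with constants depending only on $\Gamma$, $p$, $q$ and the constants in \eqref{eq:kernel}.
\end{corollary}

\begin{proof}
Only $\lesssim$ needs proof. We may assume that the right side is finite and that $\omega\neq0$. Take $\delta=\min\{1/100,1/(8\Gamma)\}$. A $D$-doubling cube $Q$ then satisfies $Q\subseteq E\subseteq B(z,\delta^{k-1}/2)$ for some $E\in\mathscr C$, and so $\tau(Q)\leq D^{1/p}\tau(E)$.

We claim that Case 2 of Lemma~\ref{lem:key} does not arise in the proof of Proposition~\ref{prop:pointwise}. Suppose it does, for some $x$, $j$ and $y_*$. Since $K(x,y_*)>0$, Lemma~\ref{lem:kernel}(iii) gives $c>0$ with $K(x,\cdot)\geq c\kappa^i$ on $B_{i-1}(x)$ for all $i\leq j$. Fix a ball $B$ centred at $x$ with $\omega(B)>0$. For $x'\in B$ and $y\notin B$ we have $K(x,y)\leq\kappa K(x',y)$. Choose $E_i\in\mathscr C$ with $B_i(x)\subseteq E_i\subseteq B_{i-1}(x)$. As $m_i=\sigma(B_i(x))\to\infty$, for all sufficiently negative $i$ we have $B\subseteq E_i$ and $\sigma(E_i\setminus B)\geq\sigma(E_i)/2$. Then
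\[
\tau(E_i)\geq c'\kappa^im_i^{1/p'}\geq c'(\Lambda^im_i)^{1/p'}
\]
with $c'>0$ independent of $i$. This is unbounded, a contradiction.

By Remark~\ref{rem:chain}, the second part of Theorem~\ref{thm:weak} holds with the $D$-doubling cubes alone. With \eqref{eq:allsets} it follows that $\tau(Q)\lesssim\sup_{\mathscr C}\tau$ for every bounded Borel set $Q$. Exchanging the roles of the measures gives the same for $\tau^*$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Finally we show that the system in Theorem~\ref{thm:main} cannot be replaced by a bounded number of fixed ones. For one Euclidean lattice, compare \cite[Example 1.9]{SWZ96}. Topological dimension is used for related lower bounds on tree covers in \cite{Tree}. The particular constants in \eqref{eq:balls} play no role here.

\begin{proposition}\label{prop:sharp}
Suppose that $(X,d)$ has an open subset $\Omega$ isometric to a ball in $\R^n$, $n\geq1$. Let $\D^1,\dots,\D^n$ be any dyadic systems, $1<p\leq q<\infty$, and $K(x,y)=d(x,y)^{-s}$ with $s>0$. There is no constant $C$ such that
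\[
\|T\|_{L^p_\sigma\to L^q_\omega}\leq C\max_{1\leq t\leq n}\big([\sigma,\omega]_{\D^t}+[\omega,\sigma]^*_{\D^t}\big)
\]
for all finitely supported measures $\sigma$ and $\omega$.
\end{proposition}

In particular, if $X$ is a union of Euclidean balls of all dimensions, placed far apart in $\ell^2$, then \eqref{eq:Kairema} fails for every finite collection of fixed systems.

\begin{proof}
We use two facts on the topological dimension of separable metric spaces \cite[Chapter III]{HW}. First, $\dim(Y_1\cup Y_2)\leq\dim Y_1+\dim Y_2+1$. Second, a countable union of closed sets of dimension at most $m$ has dimension at most $m$.

Let $I\subseteq\Omega$ be a closed Euclidean cube. Choose $k_0$ so that all dyadic cubes of generation $k\geq k_0$ which meet $I$ lie in $\Omega$, and call these cubes \emph{small}. By \eqref{eq:balls}, each generation has finitely many small cubes. For $j=0,\dots,n$ we construct sets $U_j,V_j\subseteq I$ and small cubes $Q_t\in\D^t$, $1\leq t\leq j$, with
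\[
\dim(\overline{U_j}\cap\overline{V_j})\geq n-j,\qquad U_j\subseteq Q_t,\qquad V_j\cap Q_t=\emptyset .
\]
Start with $U_0=V_0=I$. Given $U_j$ and $V_j$ with $j<n$, let $Y=\overline{U_j}\cap\overline{V_j}$. For small $Q\in\D^{j+1}$ let
\[
Y_Q=\overline{U_j\cap Q}\cap\overline{V_j\setminus Q},\qquad\text{and put}\quad Y'=Y\setminus\bigcup_QY_Q .
\]
In each generation, the finitely many closed sets $\overline{U_j\cap Q}$ cover $Y$. They are disjoint on $Y'$, because $\overline{V_j}=\overline{V_j\setminus Q}\cup\overline{V_j\setminus Q'}$ for disjoint $Q$ and $Q'$. So $Y'$ has arbitrarily fine partitions into relatively open sets, and $\dim Y'\leq0$. By the two facts above, some $Y_Q$ has dimension at least $n-j-1$. We take $Q_{j+1}=Q$, $U_{j+1}=U_j\cap Q$ and $V_{j+1}=V_j\setminus Q$.

At the end there is a point $\xi\in\overline{U_n}\cap\overline{V_n}$. Fix $2n$ distinct points $a_t,b_t\in Q_t\setminus\{\xi\}$, $1\leq t\leq n$, and a number $N>1$. Let $x\in U_n$ and $y\in V_n$ be close to $\xi$, and put $\varepsilon=d(x,y)>0$. Let $\sigma$ have mass $1$ at $y$ and mass $N$ at each $a_t$. Let $\omega$ have mass $1$ at $x$ and mass $N$ at each $b_t$. The norm of $T$ is at least $\varepsilon^{-s}$.

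The entries of the kernel other than $K(x,y)$ define an operator whose norm stays below some $C_N$ as $x,y\to\xi$. The entry $K(x,y)$ is seen only by cubes containing both $x$ and $y$. Such a cube of $\D^t$ meets $Q_t$ without being contained in it. It therefore contains $Q_t$, and has mass at least $N$ for both measures. Hence
\[
[\sigma,\omega]_{\D^t}+[\omega,\sigma]^*_{\D^t}\leq\varepsilon^{-s}\big(N^{-1/p}+N^{-1/q'}\big)+2C_N .
\]
Letting first $x,y\to\xi$ and then $N\to\infty$ completes the proof.
\end{proof}

\end{document}
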